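\documentclass[aps,prl]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ket}[1]{\left | #1 \right\rangle}
\newcommand{\bra}[1]{\left \langle #1 \right |}
\newcommand{\braket}[2]{\left\langle #1|#2\right\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\Tr}{\text{Tr}}
\renewcommand{\epsilon}{\varepsilon}
\begin{document}

\title{Generating Every Single-Excitation State with a Static Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An engineered spin chain can turn a localised excitation into an entangled state without any external control. We prove that every single-excitation state of $N$ spins can be produced exactly in this way, using real, constant, nearest-neighbour couplings and fields, with no ancillas and no phase corrections. For every real target and every initial site we determine the shortest possible time: it is $\pi m/\Delta$, where $\Delta$ is the spectral width and $m$ is the greatest distance that the excitation has to travel. Complex targets can be reached to within error $\epsilon$ in time $O(N\log^2N/(\epsilon\Delta))$.
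\end{abstract}

\maketitle

\section{Introduction}

With suitable couplings, a chain of spins carries an excitation perfectly from one end to the other \cite{christandl,review}. Kay \cite{kayA} asked which other states such a chain can deliver. He showed that real targets whose amplitudes do not vanish, or vanish only in restricted patterns, can be approximated arbitrarily well, and inferred the existence of exact solutions by an appeal to continuity. That procedure takes a time of order $N^2$ or more, and complex targets need a final layer of phase gates. A second paper \cite{kayB} found fast exact solutions for several families of real states supported on a few sites, and gave a numerical method for the others. Moradi and Karimipour \cite{moradi} reach all single-excitation states exactly, but use ancillary spins and timed pulses. More recently, Romeiro {\em et al.}\ \cite{romeiro} designed chains for the $W$ state by numerical search and realised them experimentally, while Morey {\em et al.}\ \cite{morey} obtained arbitrary transformations of the ends of a branched network by alternating free evolution with phase gates. To our knowledge, it has remained unknown whether a static chain alone can produce every target, and whether even the real targets can all be produced in linear time.

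In this paper, we answer both questions affirmatively. Theorem \ref{thm:real} gives the exact minimum time, at fixed spectral width, for every real target and every initial site. Theorem \ref{thm:complex} shows that every complex target can be produced exactly. Theorem \ref{thm:fast} shows that every complex target can be produced to any fixed accuracy in a time that is linear in $N$ up to logarithms. The proofs establish existence by counting solutions modulo 2. They do not give the couplings in closed form.

\subsection{Setting}

Let $\ket{n}$ denote the state of $N\geq2$ spins in which only spin $n$ is excited. On the span of these states, an XX chain with fields $B_n$ and couplings $J_n$ acts as
$$
H=\sum_{n=1}^NB_n\proj{n}+\sum_{n=1}^{N-1}J_n(\ket{n}\bra{n+1}+\ket{n+1}\bra{n}).
$$
A {\em chain} will mean any such matrix with real entries. It is {\em unbroken} if no $J_n$ is zero. The task posed in \cite{kayA} is the following.
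\begin{problem}\label{prob:main}
For a unit vector $\ket{\alpha}=\sum_n\alpha_n\ket{n}$, choose a chain $H$, a site $k$ and a time $t_0>0$ so that $e^{-iHt_0}\ket{k}=\ket{\alpha}$.
\end{problem}
Since $H$ can be rescaled, we measure the cost of a solution by $\Delta t_0$, where $\Delta$ is the difference between the largest and smallest eigenvalues of $H$. This controls the couplings and the fields together: $J_{\max}=\max_n|J_n|\leq\Delta/2$ and $|B_n-B_{n'}|\leq\Delta$. A global phase costs nothing, because it can be supplied by a uniform field.

\begin{lemma}\label{lem:closed}
For fixed $k$ and $C$, the set of states $e^{-iHt_0}\ket{k}$ with $\Delta t_0\leq C$ is compact, and is invariant under changing the sign of any amplitude.
\end{lemma}
\begin{proof}
Shifting $t_0H$ by a multiple of $2\pi$ does not change the evolution, so we may assume that $\|t_0H\|\leq C+2\pi$. The set is therefore a continuous image of a compact set. If $D$ is diagonal with entries $\pm1$, replacing $H$ by $DHD$ preserves the spectrum and multiplies the output by $D$, up to a global sign.
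\end{proof}
It is thus enough to solve Problem \ref{prob:main} for a dense set of targets, provided that the cost is bounded uniformly.

\section{The Inverse Problem as a Counting Problem}

We use the Lanczos construction in the following standard form \cite{gladwell}. Take nodes $x_1<\dots<x_d$ and weights $w_j>0$. Let $p_0,\ldots,p_{d-1}$ be the polynomials, with $\deg p_n=n$ and positive leading coefficients, that are orthonormal for the inner product $\sum_jw_jf(x_j)h(x_j)$. Then
\begin{equation}
V_{nj}=\sqrt{w_j}\,p_{n-1}(x_j) \label{eq:V}
\end{equation}
is an orthogonal matrix that depends smoothly on the nodes and weights, and $V\text{diag}(x_j)V^T$ is a chain with positive couplings. Its eigenvectors are the columns of $V$, whose first components are $(w_j/\sum_lw_l)^{1/2}$. Conversely, an unbroken chain has simple eigenvalues, and none of its eigenvectors vanishes on an end site. Deleting an end site leaves eigenvalues that strictly interlace the original ones.

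Writing $P(x)=\prod_j(x-x_j)$, Lagrange interpolation gives
\begin{equation}
\sum_{j=1}^dz_jx_j^n=0\quad(0\leq n\leq d-2)\qquad\Longleftrightarrow\qquad z_j=\frac{\kappa}{P'(x_j)}\ \text{ for some constant }\kappa. \label{eq:lagrange}
\end{equation}
In that case $\sum_jz_jx_j^{d-1}=\kappa$. The numbers $P'(x_j)$ alternate in sign, and the last is positive.

Our other tool is the degree modulo 2 \cite{milnor}. Degree arguments have a long history in inverse eigenvalue problems; see, for example, \cite{friedland}.
\begin{lemma}\label{lem:degree}
Let $\Phi:X\to Z$ be a smooth map between manifolds of equal dimension and without boundary. Let $Y\subset Z$ be open and connected, and suppose that every compact subset of $Y$ has a compact preimage. If some $y\in Y$ has exactly one preimage, and $d\Phi$ is injective there, then $Y\subset\Phi(X)$.
\end{lemma}
\begin{proof}
Suppose that $y'\in Y$ has no preimage. Both $y$ and $y'$ are regular values, so they can be joined by an arc in $Y$ that is transverse to $\Phi$. The preimage of the arc is a compact one-dimensional manifold with exactly one boundary point, which is impossible.
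\end{proof}
In our applications, $X$ is a family of chains and $\Phi$ gives the output state. Compactness has a physical origin: a chain can only leave the family by breaking, and an excitation cannot cross a break.

\section{Speed Limits}

We first record the cost that we should aim for. The argument is the eigenvalue counting of \cite{yung,kayB}, applied to an arbitrary initial site.
\begin{lemma}\label{lem:speed}
If $\ket{\alpha}$ is real and $\alpha_n\neq0$, then every solution of Problem \ref{prob:main} has $\Delta t_0\geq\pi|n-k|$.
\end{lemma}
\begin{proof}
All the couplings between sites $k$ and $n$ must be non-zero. The vectors $H^r\ket{k}$, $0\leq r\leq|n-k|$, are then independent, because each extends one site further towards $n$ than its predecessors. Hence at least $|n-k|+1$ distinct eigenvalues $\lambda$ have a spectral projector with $E_\lambda\ket{k}\neq0$. The projectors are real and $e^{-i\lambda t_0}E_\lambda\ket{k}=E_\lambda\ket{\alpha}$, so each of these eigenvalues is an integer multiple of $\pi/t_0$.
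\end{proof}

A linear cost is also unavoidable for complex targets and for approximate solutions. Centre the spectrum at 0, and put $d=|n-k|\geq 1$. The first $d$ terms of the Taylor series of $e^{-iHt_0}$ do not connect $k$ to $n$, so
\begin{equation}
|\bra{n}e^{-iHt_0}\ket{k}|\leq\frac{(\Delta t_0/2)^d}{d!}\leq\left(\frac{e\Delta t_0}{2d}\right)^d. \label{eq:cone}
\end{equation}

\section{Optimal Solutions for Real Amplitudes}

The bound of Lemma \ref{lem:speed} can always be attained.
\begin{theorem}\label{thm:real}
Let $\ket{\alpha}$ be any real unit vector, let $k$ be any site, and put $m=\max\{|n-k|:\alpha_n\neq0\}$. Then Problem \ref{prob:main} has a solution that starts from site $k$ and has
$$
\Delta t_0=\pi m.
$$
No solution starting from site $k$ has a smaller cost.
\end{theorem}

The case $m=0$ is trivial. Otherwise, we decouple all sites at distance greater than $m$ from $k$ and set their fields to 0, which will be an eigenvalue of the remaining chain. After relabelling, and reflecting if necessary, site $k$ has an arm of $m=N-k$ sites on its right and an arm of $q=k-1\leq m$ sites on its left. We fix
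$$
t_0=\pi,\qquad\lambda_j=j-m,\qquad u_j=e^{-i\pi\lambda_j}=(-1)^{m-j}\qquad(0\leq j\leq m).
$$

\subsection{A Family of Chains}

Choose positive weights $w_0,\ldots,w_m$ that sum to 1, and form the $(m+1)$-site chain with nodes $\lambda_j$ and these weights. Call its first site $\ket{k}$ and diagonalise the block formed by the other $m$ sites. This brings it to the form
$$
A=b\proj{k}+\sum_{a=1}^m\mu_a\proj{e_a}+\sum_{a=1}^m\sqrt{\rho_a}\,(\ket{k}\bra{e_a}+\ket{e_a}\bra{k}),
$$
with $\rho_a>0$ and $\lambda_{a-1}<\mu_a<\lambda_a$. The matrix $U=e^{-i\pi A}$ is real, so we can write
$$
U\ket{k}=c\ket{k}+\sum_a\sqrt{\rho_a}\,g_a\ket{e_a},
$$
where $c$ and the $g_a$ are real. All of $b,\mu_a,\rho_a,c,g_a$ are smooth functions of $w$.

Next, we share each mode between the two arms. Choose $0<\ell_a<\rho_a$ for $a\leq q$, set $\ell_a=0$ for $a>q$, and put $r_a=\rho_a-\ell_a$. Build the right arm, on sites $k+1,\ldots,N$, from the nodes and weights $(\mu_a,r_a)_{a\leq m}$. If $q\geq1$, build the left arm, on sites $k-1,\ldots,1$, from $(\mu_a,\ell_a)_{a\leq q}$. Complete the chain $H$ by setting
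$$
B_k=b,\qquad J_k=\Big(\sum_ar_a\Big)^{1/2},\qquad J_{k-1}=\Big(\sum_a\ell_a\Big)^{1/2}.
$$
If $q=m$ and $\ell_a/r_a$ is independent of $a$, this is the unfolding used in \cite{kayB}, which gives proportional amplitudes on the two arms. Letting the ratio vary with $a$, a freedom familiar from the reconstruction of a chain from interior data \cite{willms}, will remove that restriction.

The eigenvectors $\ket{R_a}$ and $\ket{L_a}$ of the arms couple to $\ket{k}$ with strengths $\sqrt{r_a}$ and $\sqrt{\ell_a}$. Therefore $H$ acts as $A$ on the span of $\ket{k}$ and the vectors $\ket{e_a}=(\sqrt{r_a}\ket{R_a}+\sqrt{\ell_a}\ket{L_a})/\sqrt{\rho_a}$. On the orthogonal complement, its eigenvalues are $\mu_1,\ldots,\mu_q$. These lie between $\lambda_0$ and $\lambda_m$, so $\Delta=m$. By Eq.\ (\ref{eq:V}), the output has amplitudes
\begin{equation}
\alpha_k=c,\qquad\alpha_{k+n}=\sum_{a\leq m}r_ag_a\,p^R_{n-1}(\mu_a),\qquad\alpha_{k-n}=\sum_{a\leq q}\ell_ag_a\,p^L_{n-1}(\mu_a), \label{eq:amps}
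\end{equation}
where $p^R_n$ and $p^L_n$ are the orthonormal polynomials of the arms. The allowed pairs $(w,\ell)$ form a manifold $X$ of dimension $m+q=N-1$, and Eq.\ (\ref{eq:amps}) defines a smooth map $\Phi$ from $X$ to the unit sphere of $\mathbb{R}^N$.

\subsection{Counting the Solutions}

The next two lemmas verify the hypotheses of Lemma \ref{lem:degree}.
\begin{lemma}\label{lem:proper}
Take a sequence in $X$ along which $|\alpha_N|$ is bounded away from 0. On a subsequence, $(w,\ell)$ converges, and all the $w_j$ and $r_a$ have positive limits. If $|\alpha_1|$ is also bounded away from 0, then $\ell_1,\ldots,\ell_q$ have positive limits too.
\end{lemma}
\begin{proof}
Since $\|H\|=\|A\|=m$, we can pass to a subsequence on which $H$, $A$, $w$ and $\ell$ all converge. The limiting chain still sends amplitude from $k$ to $N$, so its couplings $J_k,\ldots,J_{N-1}$ are non-zero. Its right arm is unbroken, and hence the $\mu_a$ have distinct limits and the $r_a=J_k^2\braket{k+1}{R_a}^2$ have positive limits. The same reasoning on the left arm gives the claim about the $\ell_a$.

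The limit of $A$ now has distinct $\mu_a$ and positive $\rho_a$. An eigenvector orthogonal to $\ket{k}$ would have to be a single $\ket{e_a}$, and this is excluded by $\rho_a>0$. The limits of the $w_j$ are the squared overlaps of the eigenvectors with $\ket{k}$, so they are positive.
\end{proof}

\begin{lemma}\label{lem:unique}
If $q=0$, exactly one point of $X$ has $\alpha_1=\dots=\alpha_{N-1}=0$. If $q\geq1$ and $\epsilon>0$ is small enough, exactly one point of $X$ has $\alpha_1^2=\epsilon$ and $\alpha_2=\dots=\alpha_{N-1}=0$. In either case, $d\Phi$ is injective at that point.
\end{lemma}
\begin{proof}
By Eq.\ (\ref{eq:amps}), the conditions are equivalent to
\begin{align}
c&=0,&\sum_{a\leq m}(\rho_a-\ell_a)g_a\mu_a^n&=0\quad(0\leq n\leq m-2), \label{eq:right}\\
\sum_{a\leq q}\ell_ag_a^2&=\epsilon,&\sum_{a\leq q}\ell_ag_a\mu_a^n&=0\quad(0\leq n\leq q-2), \label{eq:left}
\end{align}
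where Eq.\ (\ref{eq:left}) is absent if $q=0$. Here $\sum_a\ell_ag_a^2=\sum_{n<k}\alpha_n^2$, and every other left-hand side is a combination, with smooth coefficients, of amplitudes that are required to vanish. At a solution, the kernel of $d\Phi$ is therefore contained in the kernel of the Jacobian of this system. It suffices to show that the system has exactly one solution in $X$, and that its Jacobian is invertible there. Note that the left-hand sides are smooth for all $\ell\in\mathbb{R}^q$.

We begin with Eq.\ (\ref{eq:right}) at $\ell=0$. Its left-hand sides are the overlaps of $U\ket{k}$ with $\ket{k},\ket{\xi_0},\ldots,\ket{\xi_{m-2}}$, where $\ket{\xi_n}=\sum_a\sqrt{\rho_a}\mu_a^n\ket{e_a}$. Both $A\ket{k}-\ket{\xi_0}$ and $A\ket{\xi_n}-\ket{\xi_{n+1}}$ are multiples of $\ket{k}$. A smooth triangular matrix with unit diagonal therefore converts these equations into
$$
\bra{k}A^nU\ket{k}=\sum_jw_ju_j\lambda_j^n=0\qquad(0\leq n\leq m-1).
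$$
These are linear in $w$. By Eq.\ (\ref{eq:lagrange}), their solutions are the multiples of $w^*_j=2^{-m}\binom{m}{j}$, the weights of the perfect transfer chain of \cite{christandl}. Only $w^*$ is normalised, and no non-zero multiple of it is tangent to $\sum_jw_j=1$. The Jacobian with respect to $w$ is thus invertible at $w^*$. This settles the case $q=0$.

Now let $q\geq1$. The point $(w^*,0)$ solves the system with $\epsilon=0$. There, $\sum_a\rho_ag_a^2=1$, so Eqs.\ (\ref{eq:right}) and (\ref{eq:lagrange}) show that the $g_a$ are non-zero and alternate in sign. They continue to do so for $w$ near $w^*$. For such $w$, Eq.\ (\ref{eq:lagrange}) shows that the moment conditions in Eq.\ (\ref{eq:left}) force $\ell_1,\ldots,\ell_q$ to be all positive, all negative or all zero. Consequently Eq.\ (\ref{eq:left}) is an invertible linear system for $\ell$, and its solution is positive when $\epsilon>0$. Its derivative with respect to $w$ vanishes at $\ell=0$, so the full Jacobian at $(w^*,0)$ is block triangular and invertible. By the inverse function theorem, a fixed neighbourhood of $(w^*,0)$ contains exactly one solution for each small $\epsilon>0$, and the Jacobian is invertible at that solution. It has $0<\ell_a<\rho_a$ for $a\leq q$, so it lies in $X$.

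Finally, suppose that there were solutions in $X$ outside this neighbourhood for a sequence $\epsilon\to0$. Since $\alpha_N^2=1-\epsilon$, Lemma \ref{lem:proper} provides a limit point with positive $w_j$ and $r_a$. It solves the system with $\epsilon=0$, and normalisation gives $\sum_ar_ag_a^2=1$. By Eqs.\ (\ref{eq:right}) and (\ref{eq:lagrange}), no $g_a$ vanishes. Then $\sum_a\ell_ag_a^2=0$ and $\ell_a\geq0$ imply $\ell=0$, and hence $w=w^*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $y$ be the output at the point found in Lemma \ref{lem:unique}. Let $Y$ consist of the real unit vectors with $\alpha_Ny_N>0$ and, if $q\geq1$, also $\alpha_1y_1>0$. This set is open and connected. By Lemma \ref{lem:proper}, its compact subsets have compact preimages in $X$. Lemma \ref{lem:degree} shows that every state in $Y$ is produced at cost $\pi m$. Changing signs and taking limits, as permitted by Lemma \ref{lem:closed}, we obtain every real state at cost at most $\pi m$. Lemma \ref{lem:speed} supplies the matching lower bound.
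\end{proof}

Starting from a central site, every real state is therefore produced with
$$
\Delta t_0\leq\pi\lfloor N/2\rfloor,\qquad J_{\max}t_0\leq\pi N/4.
$$
If $\alpha_1\alpha_N\neq0$, as for the $W$ state, then $\pi\lfloor N/2\rfloor$ is exactly the minimum of $\Delta t_0$ over all chains and all initial sites. For comparison, the construction of \cite{kayA} needs $N-1$ eigenvalues separated by multiples of $2\pi/t_0$, so it can never cost less than $2\pi(N-2)$, which is asymptotically four times the optimum. If final phase gates are allowed, as in \cite{kayA}, our upper bounds apply to every complex state as well.

For example, with $N=3$ and $k=2$ the solution is
$$
H=\frac12\left(\begin{array}{ccc}-1-\alpha_2&\alpha_1&0\\ \alpha_1&-1+\alpha_2&\alpha_3\\ 0&\alpha_3&-1-\alpha_2\end{array}\right),\qquad t_0=\pi,
$$
with eigenvalues $-1$, $-(1+\alpha_2)/2$ and $0$. For the $W$ state, this is the symmetric three-qubit chain implemented in \cite{romeiro}.

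\section{Exact Solutions for Complex Amplitudes}

We now dispense with the phase gates, and take $k=1$ from here on. Any solution must give $\ket{1}$ and $\ket{\alpha}$ overlaps of equal modulus with every eigenvector. Arranging this, even for real targets, was identified in \cite{kayB} as the principal difficulty. It can be done for every spectrum.
\begin{lemma}\label{lem:cospectral}
Let $\lambda_1<\dots<\lambda_N$, and let $\ket{\alpha}$ be a complex unit vector with $\alpha_N\neq0$. There are positive weights $w_j$ summing to 1, and phases $u_j$, such that the eigenvectors $\ket{\lambda_j}$ of the chain with these nodes and weights satisfy
$$
\ket{\alpha}=\sum_ju_j\ket{\lambda_j}\braket{\lambda_j}{1}.
$$
\end{lemma}
\begin{proof}
The right-hand side defines a smooth map $\Phi$ from the $(2N-1)$-dimensional manifold of pairs $(w,u)$ to the unit sphere of $\mathbb{C}^N$. Its amplitudes are $\sum_jz_jp_{n-1}(\lambda_j)$, where $z_j=w_ju_j$. Let $Y$ be the part of the sphere on which $\alpha_N\neq0$. It is the product of an open ball and a circle, so it is connected.

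Consider a sequence whose images lie in a compact subset of $Y$, and pass to a subsequence on which $u$, $w$ and the chain $H$ converge. The output is $f(H)\ket{1}$, where $f$ is the interpolating polynomial with $f(\lambda_j)=u_j$. Its limit has non-zero amplitude on site $N$. The limiting chain is therefore unbroken, and its weights are positive. This proves the required compactness.

By Eq.\ (\ref{eq:lagrange}), the first $N-1$ amplitudes vanish exactly when $z_j=\kappa/P'(\lambda_j)$. The condition $\sum_j|z_j|=1$ fixes $|\kappa|$, and the last amplitude is then $\kappa/|\kappa|$. Hence $\ket{N}$ has exactly one preimage. A tangent vector in the kernel of $d\Phi$ at that point preserves the moment conditions of Eq.\ (\ref{eq:lagrange}) to first order, so it has the form $\dot z=\zeta z$ with $\zeta\in\mathbb{C}$. Normalisation makes $\zeta$ imaginary. The vector is then a global phase rotation, which $d\Phi$ sends to $\zeta\ket{N}$, so $\zeta=0$. Lemma \ref{lem:degree} now applies.
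\end{proof}

It remains to arrange that $u_j=e^{-i\lambda_jt_0}$. The phases $u_j$ themselves depend on the spectrum, so this is a fixed point problem. We use two standard facts about semialgebraic sets, i.e.\ sets described by finitely many polynomial equations and inequalities \cite[Chs.\ 3 and 6]{dries}. First, a semialgebraic family of non-empty sets admits a semialgebraic choice of one point from each set. Second, the domain of a semialgebraic function can be partitioned into finitely many semialgebraic pieces, on each of which the function is continuous.

\begin{theorem}\label{thm:complex}
For every $N$ there is a finite $C_N$ such that, for every unit vector $\ket{\alpha}\in\mathbb{C}^N$, Problem \ref{prob:main} has a solution with $k=1$ and $\Delta t_0\leq C_N$.
\end{theorem}
\begin{proof}
Let $\lambda$ range over the cube $\Lambda=\prod_{j=1}^N(j-1,j)$, and let $v$ range over the vectors of $\mathbb{C}^N=\mathbb{R}^{2N}$ with $v_N\neq0$. The conclusion of Lemma \ref{lem:cospectral} for the target $v/\|v\|$ is a semialgebraic condition on $(v,\lambda,w,u)$. We can therefore choose its solution as a semialgebraic function of $(v,\lambda)$. Partition the domain into finitely many semialgebraic pieces, on each of which $u$ is continuous and each $u_j$ stays in one closed quadrant of the plane. Let $R(v,\lambda)$ be the product of the non-zero polynomials that describe the pieces. Any connected subset of the domain on which $R\neq0$ lies in a single piece.

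There is a $\sigma>0$ such that every non-zero polynomial in $\lambda$ of degree at most $\deg R$ is free of zeros on some closed cube of side $\sigma$ in $\Lambda$. Indeed, each such polynomial is free of zeros on some closed cube, as are all nearby polynomials, and the polynomials whose coefficient vectors have unit norm form a compact set.

For a dense set of $v$, the polynomial $R(v,\cdot)$ is not identically zero. Fix such a $v$, and a cube $Q=\prod_j[x_j,x_j+\sigma]\subset\Lambda$ on which $R(v,\cdot)\neq0$. On $Q$, we can write $u_j=e^{-i\theta_j(\lambda)}$, where $\theta_j$ is continuous and takes values in an interval of length $\pi/2$. Set $t_0=3\pi/\sigma$. After adding a multiple of $2\pi$ to $\theta_j$, its values lie in $[t_0x_j,t_0x_j+3\pi]$. Thus $\lambda\mapsto\theta(\lambda)/t_0$ maps $Q$ continuously to itself, and Brouwer's theorem gives a fixed point. At that point $e^{-i\lambda_jt_0}=u_j$ for all $j$, so the corresponding chain produces $v/\|v\|$. Its cost is at most $C_N=3\pi N/\sigma$, independently of $v$. Lemma \ref{lem:closed} extends the result to all targets.
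\end{proof}

\section{Fast, Arbitrarily Accurate Solutions}

The preceding proof does not estimate $C_N$. If a small error is acceptable, we can instead start from a widely spaced spectrum, move each eigenvalue until it has the right phase, and rebuild the chain with the same weights. This correction step is the one used in \cite{kayA}, following \cite{karbach}. What we add is a starting chain for every target, from Lemma \ref{lem:cospectral}, and an error bound that does not depend on the weights. The latter is needed because the weights may be arbitrarily small.

\subsection{Error Scaling}

Write $\nu=\lceil\log_2N\rceil$.
\begin{lemma}\label{lem:shift}
Fix positive weights $w_1,\ldots,w_N$. For $0\leq s\leq1$, let $V(s)$ be the matrix (\ref{eq:V}) for the nodes $x_j=\lambda_j+s\delta_j$. If $|\delta_j|\leq\delta$, and $x_{j+1}-x_j\geq\gamma>0$ for all $j$ and $s$, then
$$
\|V(1)-V(0)\|\leq8\nu^2\delta/\gamma.
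$$
\end{lemma}
\begin{proof}
It suffices to bound the norm of the antisymmetric matrix $K=(dV/ds)V^T$. Differentiating the coefficients of $p_n$ with respect to $s$ does not raise its degree. For $n<n'$, orthogonality therefore leaves
$$
K_{n+1,n'+1}=\sum_jw_j\delta_j\,p_n'(x_j)\,p_{n'}(x_j).
$$
Cut the chain after site $M$. The block of $K$ that crosses the cut represents the bilinear form
$$
\beta(f,h)=\sum_jw_j\delta_jf'(x_j)h(x_j),
$$
where $f$ belongs to the space $\mathcal{P}$ of polynomials of degree less than $M$, and $h$ is orthogonal to $\mathcal{P}$.

We first eliminate the derivative. For fixed $f$ and $x$, define a linear map on $\mathcal{P}$ by
$$
(S_xg)(y)=\frac{f(x)g(y)-g(x)f(y)}{x-y}.
$$
For $n\geq1$, it sends $(y-x)^n$ to $-f(x)(y-x)^{n-1}$, while the image of the constant 1 takes the value $f'(x)$ at $y=x$. In the basis of powers of $y-x$, we read off $\Tr\,S_x=f'(x)$. Evaluating the same trace in the orthonormal basis gives
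$$
f'(x)=\sum_lw_lT(x,x_l),\qquad T(x,y)=\sum_{n<M}p_n(y)\,(S_xp_n)(y).
$$
For each $y$, the polynomial $T(\cdot,y)$ lies in $\mathcal{P}$, and so is orthogonal to $h$. Hence we may replace $\delta_j$ by $\delta_j-\delta_l$ when substituting this formula:
$$
\beta(f,h)=\sum_{j\neq l}w_jw_l(\delta_j-\delta_l)h(x_j)T(x_j,x_l)=\sum_{j\neq l}d_{jl}\,\hat h_j\,(\Pi_{ll}\hat f_j-\Pi_{jl}\hat f_l).
$$
Here $\hat f_j=\sqrt{w_j}f(x_j)$, $\hat h_j=\sqrt{w_j}h(x_j)$, and
$$
d_{jl}=\frac{\delta_j-\delta_l}{x_j-x_l},\qquad\Pi_{jl}=\sqrt{w_jw_l}\sum_{n<M}p_n(x_j)p_n(x_l).
$$
The matrix $\Pi$ is an orthogonal projector, so $|\Pi_{jl}|\leq1$. Moreover,
$$
\sum_{l\neq j}|d_{jl}|\leq\frac{4\delta}{\gamma}\sum_{n=1}^{N-1}\frac1n\leq\frac{4\nu\delta}{\gamma}.
$$
Thus $\beta(f,h)=\hat h^TF\hat f$, where $F$ is symmetric and has absolute row sums at most $8\nu\delta/\gamma$. Every block of $K$ that crosses a cut consequently has norm at most $8\nu\delta/\gamma$.

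Now bisect the chain repeatedly, which takes $\nu$ rounds. Assign each off-diagonal entry of $K$ to the round in which its two sites are first separated. The entries of one round form a direct sum of matrices $\left(\begin{smallmatrix}0&G\\-G^T&0\end{smallmatrix}\right)$, in which each $G$ is a submatrix of a block that crosses a cut. Each round therefore contributes at most $8\nu\delta/\gamma$ to $\|K\|$. Summing over the rounds and integrating over $s$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:fast}
For every unit vector $\ket{\alpha}\in\mathbb{C}^N$ and every $0<\epsilon\leq1$, there is a chain with
$$
\left\|e^{-iHt_0}\ket{1}-\ket{\alpha}\right\|\leq\epsilon,\qquad\Delta t_0\leq\frac{10\pi N\lceil\log_2N\rceil^2}{\epsilon}.
$$
\end{theorem}
\begin{proof}
By Lemma \ref{lem:closed}, we may assume that $\alpha_N\neq0$. Put $t_0=1$ and $\gamma=8\pi\nu^2/\epsilon$, and apply Lemma \ref{lem:cospectral} with $\lambda_j=(\gamma+2\pi)j$. This gives $\ket{\alpha}=V(0)\chi$, where $\chi_j=u_j\sqrt{w_j}$ is a unit vector. Choose $\delta_j\in[-\pi,\pi]$ with $e^{-i(\lambda_j+\delta_j)}=u_j$. The chain with nodes $\lambda_j+\delta_j$ and weights $w_j$ evolves $\ket{1}$ to $V(1)\chi$. By Lemma \ref{lem:shift}, the error is at most $8\pi\nu^2/\gamma=\epsilon$. The spectral width is at most $(\gamma+2\pi)N\leq10\pi N\nu^2/\epsilon$.
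\end{proof}
The overlap with the target is at least $1-\epsilon^2/2$. For fixed $\epsilon\leq1/2$, the dependence on $N$ is optimal up to the logarithms: by Eq.\ (\ref{eq:cone}), approximating $(\ket{1}+\ket{N})/\sqrt2$ to that accuracy costs $\Omega(N)$ from any initial site.

\section{Conclusions}

A static XX chain with local fields can generate every single-excitation state exactly, whatever its phases and whichever of its amplitudes vanish. For real targets, the minimum time at fixed spectral width depends only on the distance from the initial site to the furthest occupied site. Any real superposition within that distance is thus as quick to make as perfect transfer along a chain spanning the same distance.

Several questions remain. We have no estimate of $C_N$, so we do not know whether complex targets can be produced both exactly and in linear time. Our exact optimum concerns $\Delta t_0$ with the phases of the target prescribed; minimising $J_{\max}t_0$, or leaving the phases free, may favour other chains. Finally, although the solutions are guaranteed to lie in explicit families, which gives a numerical search a definite place to look, we have not shown that they can be found efficiently.

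\end{document}
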